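# Error Bounds for the Maximum Entropy Mean Field Theory of Dense Soft Fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The method of maximum entropy selects the best mean field description of a fluid, but does not say how accurate it is. We bound the error for bounded, positive definite pair potentials, uniformly in the volume and in the external potential. If $1-e^{-\beta u}$ is positive definite, minus the direct correlation function lies between $1-e^{-\beta u}$ and $e^{\beta u}-1$ as a quadratic form, at every density. For general repulsive positive definite potentials with $\varepsilon=\beta u(0)$ small, mean field theory gives the inverse structure factor with additive error $O(\varepsilon)$, up to densities exponentially large in $\varepsilon^{-1/2}$. In the same range the test-particle mean field equation gives the pair distribution with pointwise error $O(\varepsilon^2)$. We also give an iteration for that equation whose rate of convergence does not depend on the density.

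## 1 Introduction

When a probability distribution is too complicated to work with, the method of maximum entropy (ME) tells us which member of a simpler family to use instead. Tseng and Caticha [1] applied this idea to classical fluids. They obtained a mean field (MF) density functional, the approximation $c=-\beta u$ for the direct correlation function and, through the test-particle argument of Percus [2], an improved equation for the pair distribution $g$. They gave no error estimates. For the cut-off Lennard-Jones potential they found that the theory, and the iteration used to solve it, worked only at low density.

The situation is believed to be quite different for soft potentials with nonnegative Fourier transform. Simulations and integral equations indicate that these fluids remain of MF type at high density [3]. There are also formal and numerical arguments that the test-particle route is the better way to extract $g$ from a MF functional [4]. Our purpose is to prove statements of this kind.

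Two numbers describe the state: the coupling $\varepsilon=\beta u(0)$, and the largest mean field $\alpha=\sup_x\beta\int|u(x-y)|\rho(y)\,dy$, where $\rho$ is the density. Classical work on Kac potentials treats $\varepsilon\to0$ at fixed $\alpha$ [5]. Convergent density expansions control $c$ in inhomogeneous fluids while $\alpha$ is below a small constant [6]. Kondratiev, Kuna and Ohlerich [7] proved a spectral gap below an activity threshold, which is infinite when $1-e^{-\beta u}$ is positive definite. Below that threshold Göbel et al. [8] proved uniqueness, analyticity and mixing, and Chan [9] proved a covariance identity and decay of correlations. For the Gaussian core fluid the threshold reaches only $\alpha=O(\log(1/\varepsilon))$; see section 7. Weakly coupled Coulomb systems have been treated by other methods [10]. We know of no earlier bound on $c+\beta u$, uniform in the volume and the external potential, beyond the reach of the density expansions.

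Our main result is that, for repulsive positive definite potentials,

$$
\big\|\rho^{1/2}(c+\beta u)\rho^{1/2}\big\|_{L^2\to L^2}\le C\varepsilon
\quad\text{if}\quad \varepsilon\le\varepsilon_0,\quad \Theta(1+\alpha)\le e^{\kappa/\sqrt\varepsilon}. \tag{1}
$$

Here $C,\kappa,\varepsilon_0$ are universal, and $\Theta$ is bounded in terms of the shape of $u$. For a uniform fluid, (1) says that the structure factor obeys $|1/S(k)-1-\beta\rho\hat u(k)|\le C\varepsilon$, although $\beta\rho\hat u(k)$ itself may be exponentially large.

Section 2 recalls the MF equations. Section 3 gives explicit bounds at all densities for a special class of potentials. In section 4 we sharpen them by giving the test particles complex charges. In section 5 a general fluid is written as a mixture of special ones, which yields (1). Section 6 deals with the density and the pair distribution, and section 7 with the Gaussian core fluid. Section 8 states what remains open.

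## 2 Maximum entropy and the mean field equations

### 2.1 The exact distribution

Particles move in a compact metric space $X$, such as a box or a torus. The chemical potential, the external potential $v$ and any boundary condition are absorbed into a finite activity measure $z(dx)\propto e^{\beta(\mu-v(x))}dx$, which we take to have full support. The kernel $U=\beta u$ is real, continuous and positive semidefinite, with $U(x,x)=\varepsilon>0$. A configuration has weight

$$
\frac1{N!}\,e^{-\sum_{i<j}U(x_i,x_j)}\,z(dx_1)\cdots z(dx_N). \tag{2}
$$

The energy is at least $-\varepsilon N/2$, so all exponential moments of $N$ are finite.

Let $\Phi_x=\sum_iU(x,x_i)$ and $\chi_x=\Phi_x-\langle\Phi_x\rangle$. The density and the pair distribution are

$$
\rho(dx)=\langle e^{-\Phi_x}\rangle z(dx),\qquad
g(x,y)=e^{-U(x,y)}\frac{\langle e^{-\Phi_x-\Phi_y}\rangle}{\langle e^{-\Phi_x}\rangle\langle e^{-\Phi_y}\rangle}. \tag{3}
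$$

With $h=g-1$, the covariance $G$ of the density and the direct correlation function $c$ are given by

$$
G=\rho+\rho h\rho,\qquad G^{-1}=\rho^{-1}-c. \tag{4}
$$

Juxtaposition is the operator product and $\circ$ is the pointwise product of kernels. Functions such as $e^U$ are applied pointwise. The sign $\preceq$ compares quadratic forms; kernels act on $L^2(\rho)$, where $\rho^{-1}$ is the identity. We often use Schur's theorem that $\circ$ preserves positive semidefiniteness. The letter $C$ denotes universal constants unless we say otherwise.

### 2.2 The MF approximations

Maximizing the entropy relative to (2) over ideal gases amounts to minimizing $\int(\log(d\rho/dz)-1)\,d\rho+\frac12\iint U\,d\rho\,d\rho$ [1]. The first two derivatives of this functional give

$$
\log\frac{d\rho}{dz}+U\rho\approx0,\qquad G^{-1}\approx\Gamma:=\rho^{-1}+U. \tag{5}
$$

The second relation is the random phase approximation (RPA) $g\approx1-U_\rho$, where

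$$
U_\rho=U-U\Gamma^{-1}U=(1+U\rho)^{-1}U \tag{6}
$$

is the screened potential. The improved MF approximation of [1], written for an arbitrary density, is the solution of

$$
\log g_s(x,y)=-U(x,y)-\int U(x,x')\,[g_s(x',y)-1]\,\rho(dx'). \tag{7}
$$

The following observation will be used several times. The second derivative of $t\mapsto\log\langle e^{-t\chi_x}\rangle$ is $(UGU)(x,x)$, computed at the activity $ze^{-tU(x,\cdot)}$. Also $U\Gamma^{-1}U\preceq U$. Hence, if $G\preceq2\Gamma^{-1}$ at these activities for all $t$ between $0$ and a real number $s$, then

$$
\langle e^{-s\chi_x}\rangle\le e^{\varepsilon s^2}. \tag{8}
$$

### 2.3 Reduction to finitely many sites

Our bounds on $c$ have the form $\Gamma_-\preceq G^{-1}\preceq\Gamma_+$, where $\Gamma_\pm=\lambda_\pm\rho^{-1}+K_\pm$, with $\lambda_\pm>0$ and $K_\pm\succeq0$ continuous. They are equivalent to $\Gamma_-G\Gamma_-\preceq\Gamma_-$ and $\Gamma_+G\Gamma_+\succeq\Gamma_+$.

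It suffices to prove them for finite $X$. Cut $X$ into small Borel pieces and move the $z$-mass of each piece to one of its points. As the mesh tends to zero, the averages in (3) converge uniformly in $x,y$. Indeed, each term of their series does so, and the series are dominated by an exponential series. The two inequalities, tested on continuous functions, therefore pass to the limit and extend to $L^2(\rho)$. They show that $c$ exists. It is continuous because $c=h-h\rho h+h\rho c\rho h$.

In the derivations of sections 3–5, therefore, $X$ is finite and a configuration is a vector $n$ of occupation numbers. Let $e_x$ add one particle at $x$, and put $D_xF(n)=F(n+e_x)-F(n)$ and $r_x=z_xe^{-\Phi_x}$. Directly from (2),

$$
\langle n_xF(n)\rangle=\langle r_xF(n+e_x)\rangle. \tag{9}
$$

## 3 The direct correlation function at all densities

In this section we assume that $\phi=1-e^{-U}$ is positive semidefinite.

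### 3.1 A variance inequality

For a vector $b=\phi\psi$ put $|b|_\phi^2=\psi^*\phi\psi$, and let $|b|_\phi=\infty$ off the range of $\phi$. Equivalently, $|b|^2_\phi$ is the least $\lambda$ with $bb^*\preceq\lambda\phi$. We claim that if $F$ is square integrable and $D_xF(n)=a_x(n)+b_x(n)$, then

$$
\big\langle|F-\langle F\rangle|^2\big\rangle\le\Big\langle\sum_xr_x|a_x|^2+|b|_\phi^2\Big\rangle. \tag{10}
$$

This is an analogue of the Brascamp–Lieb inequality [11]. It rests on the coercivity identity of [7, 12] and is close to the covariance identity of [9]. We include the derivation.

We may take $F,a,b$ real. For $f$ of finite support write $f_x=D_xf$ and $f_{xy}=D_xD_yf$, and define

$$
\mathcal Lf=\sum_y\,[\,n_yf_y(n-e_y)-r_yf_y(n)\,].
$$

By (9), $\langle F\mathcal Lf\rangle=\langle\sum_xr_xf_xD_xF\rangle$. A direct computation gives

$$
D_x\mathcal Lf=f_x+\sum_y\big[n_yf_{xy}(n-e_y)-r_ye^{-U_{xy}}f_{xy}+r_y\phi_{xy}f_y\big].
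$$

Multiply by $r_xf_x$, sum over $x$, average, and apply (9) to the term containing $n_y$. The result is

$$
\langle(\mathcal Lf)^2\rangle=\Big\langle\sum_xr_xf_x^2+\sum_{x,y}r_xr_y\big(\phi_{xy}f_xf_y+e^{-U_{xy}}f_{xy}^2\big)\Big\rangle.
$$

By Cauchy–Schwarz, $\langle F\mathcal Lf\rangle^2$ is at most $\langle(\mathcal Lf)^2\rangle$ times the right side of (10).

It remains to show that a square integrable $F$ orthogonal to every $\mathcal Lf$ is constant. Take $f=\zeta^2F$ with $\zeta=(1-N/k)_+$ and $k$ an integer. Then $f_x=\zeta^2D_xF+F(n+e_x)D_x(\zeta^2)$ and $|D_x(\zeta^2)|\le2\zeta/k$. Cauchy–Schwarz and (9) give

$$
\Big\langle\zeta^2\sum_xr_x(D_xF)^2\Big\rangle\le\frac4{k^2}\langle NF^2\mathbf 1_{N\le k}\rangle\le\frac4k\langle F^2\rangle.
$$

Letting $k\to\infty$ shows that $DF=0$. This proves (10).

### 3.2 Two-sided bounds

Apply (10) to $F=\varphi\cdot n$, with $a=\rho^{-1}\psi$, $b=\phi\psi$ and $\psi=(\rho^{-1}+\phi)^{-1}\varphi$. Since $\langle r_x\rangle=\rho_x$, we get $G\preceq(\rho^{-1}+\phi)^{-1}$. Thus $-c\succeq\phi$ and $h\preceq0$.

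For the opposite bound let $\tau_x=(n_x-r_x)/\rho_x$. By (9), $\langle\tau_xF\rangle=\langle r_xD_xF\rangle/\rho_x$. So $\langle\tau\rangle=0$, the matrix $\langle\tau n^T\rangle$ is the identity, and

$$
\langle\tau\tau^T\rangle=\rho^{-1}+(e^U-1)\circ g.
$$

Cauchy–Schwarz applied to $\psi\cdot\tau$ and $(G^{-1}\psi)\cdot(n-\rho)$ gives the Cramér–Rao bound $G^{-1}\preceq\langle\tau\tau^T\rangle$. Finally $(e^U-1)\circ h\preceq0$ by Schur's theorem. We have proved the following.

**Theorem 1.** *If $1-e^{-U}\succeq0$, then for every activity*

$$
1-e^{-U}\preceq-c\preceq e^U-1. \tag{11}
$$

*In particular $|c(x,y)+\sinh U(x,y)|\le\cosh\varepsilon-1$ for all $x,y$.*

The last assertion holds because $\pm M\preceq P$ implies $|M(x,y)|^2\le P(x,x)P(y,y)$.

A useful sufficient condition is

$$
U^{\circ2}\preceq\delta U,\qquad\delta\le\tfrac12. \tag{12}
$$

It implies $\varepsilon\le\delta$ and $U^{\circ j}\preceq\delta^{j-1}U$. Expanding the exponentials then gives

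$$
\phi\succeq\tfrac12U,\qquad\pm(c+U)\preceq\delta U,\qquad G\preceq2\Gamma^{-1}. \tag{13}
$$

For example, suppose $\hat u$ lies between two positive multiples of $(1+|k|)^{-\nu}$ with $\nu>d$, as it does for $u=e^{-|x|}$ on $\mathbb R^d$. One of $|k'|$ and $|k-k'|$ is at least $|k|/2$, so $\hat u*\hat u\le\mathrm{const}\cdot\hat u$. Thus (12) holds at high temperature with $\delta=\Lambda\varepsilon$, where $\Lambda$ depends only on the shape of $u$.

## 4 Test particles of complex charge

Let the potential, now called $W$, satisfy (12) with $\delta$ below a small universal constant. Put $w=W_{xx}\le\delta$. All notation in this section refers to $W$.

The error $\delta W$ in (13) is large compared with $\rho^{-1}$ at high density. We shall replace it by $C\delta\rho^{-1}$ plus an exponentially small multiple of $W$. The tool is Kirkwood's charging parameter [13], continued to complex values.

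### 4.1 An exact expression for the MF error

Put $m_x(s)=\langle e^{-s\chi_x}\rangle$ and $R=1/(4\sqrt\delta)$. By (8) and (13), $m_x(s)\le e^{\delta s^2}$ for real $s$. For complex $|s|\le R$ it follows that

$$
|m_x(s)-1|\le\langle2\cosh(|s|\chi_x)-2\rangle\le2(e^{1/16}-1)<\tfrac12.
$$

On this disc we may therefore define the analytic functions

$$
A_x(s)=\frac{e^{-s\chi_x}}{m_x(s)},\qquad g_{xy}(s,t)=e^{-stW_{xy}}\langle A_x(s)A_y(t)\rangle.
$$

The latter is the pair distribution of two test particles with charges $s$ and $t$. We have $A_x(1)=r_x/\rho_x$, $g(1,1)=g$ and $g(s,0)=g(0,t)=1$.

Let $\Delta f(s)=f(s+1)-f(s)$. At $s=t=0$,

$$
\Delta_s\Delta_tg=h,\qquad\partial_s\Delta_tg=-WG\rho^{-1},\qquad\partial_s\partial_tg=WGW-W.
$$

The middle formula follows from $\langle\chi_xn_y\rangle=\langle r_y(\chi_x+W_{xy})\rangle$. With $\ell f=f(1)-f(0)-f'(0)$, these formulas combine into

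$$
\Gamma G\Gamma-\Gamma=\ell_s\ell_t\,g. \tag{14}
$$

### 4.2 Two bounds on $g(s,t)$

For $P\succeq0$, let $\|M\|_P$ be the least constant such that

$$
|\psi^TM\psi'|\le\|M\|_P\,(\psi^*P\psi)^{1/2}(\psi'^*P\psi')^{1/2}.
$$

Both $P=W$ and $P=\rho^{-1}$ satisfy $W\circ P\preceq\delta P$. Write $W$ as a sum of rank-one positive matrices and use Cauchy–Schwarz. This gives $\|W\circ M\|_P\le\delta\|M\|_P$, and hence

$$
\|e^{-stW}\circ M\|_P\le2\|M\|_P\qquad(|s|,|t|\le R). \tag{15}
$$

Fix $|s|\le R$ and let $k_x$ be the vector with entries $k_x(y)=e^{-sW_{xy}}-1$. Let $K$ be the Gram matrix of these vectors for the norm $|\cdot|_\phi$. Every $P\succeq0$ satisfies $(P\psi)(P\psi)^*\preceq(\psi^*P\psi)P$. Since $W^{\circ j}\preceq\delta^{j-1}W\preceq2\delta^{j-1}\phi$, it follows that $|W^{\circ j}\psi|_\phi^2\le2\delta^{2j-2}\psi^*W\psi$. Summing the exponential series,

$$
0\preceq K\preceq\frac{2(e^{|s|\delta}-1)^2}{\delta^2}\,W\preceq\frac W{2\delta}. \tag{16}
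$$

In particular $|K_{xy}|\le\frac12$.

*First bound.* We have $D_yA_x(s)=k_x(y)A_x(s)$. Apply (10) to $\sum_x\psi_xA_x(s)$, with $a=0$. For the Hermitian covariance matrix $M^A$ of the $A_x(s)$ this gives $M^A\preceq K+K\circ M^A$. Iterating with Schur's theorem,

$$
M^A\preceq\sum_{j\ge1}K^{\circ j}\preceq W/\delta.
$$

Now write

$$
g(s,t)-1=(e^{-stW}-1)+e^{-stW}\circ\big\langle(A(s)-1)(A(t)-1)^T\big\rangle.
$$

The power series bounds the first term, while Cauchy–Schwarz and (15) bound the second. Thus

$$
\|g(s,t)-1\|_W\le C/\delta\qquad(|s|,|t|\le R). \tag{17}
$$

Since $w\le\delta$, this also gives $|g_{xy}(s,t)|\le C$.

*Second bound.* Let $|s|\le R-1$. By (9),

$$
\rho_x(s):=\langle A_x(s)n_x\rangle=\rho_xe^{-sw}\frac{m_x(s+1)}{m_x(s)m_x(1)},
$$

so $|\rho_x(s)|\ge\rho_x/C$. Also $\langle r_x|A_x(s)|^2\rangle\le C\rho_x$, by the bound on $m_x(1+2\operatorname{Re}s)$. The variables

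$$
B_x(s)=A_x(s)\Big(\frac{n_x}{\rho_x(s)}-1\Big)
$$

have mean zero and satisfy

$$
D_yB_x(s)=k_x(y)B_x(s)+\mathbf 1_{x=y}\,e^{-sw}A_x(s)/\rho_x(s).
$$

Apply (10) to $\sum_x\psi_xB_x(s)$, assigning the first term to $b$ and the second to $a$. The Hermitian covariance matrix obeys $M^B\preceq C\rho^{-1}+K\circ M^B$. Iteration gives $M^B\preceq2C\rho^{-1}$.

To relate this to $g$, note that (9) implies

$$
\big\langle A_x(s)\,n_xF(n)\big\rangle=\rho_x(s)\,\big\langle A_x(s+1)F(n+e_x)\big\rangle.
$$

Expand the product $B_x(s)B_y(t)$ and use this rule for each factor $n$. The result is

$$
\langle B_x(s)B_y(t)\rangle=e^{stW_{xy}}\Big[\Delta_s\Delta_tg_{xy}(s,t)+\mathbf 1_{x=y}\frac{g_{xx}(s+1,t)}{\rho_x(t)}\Big].
$$

By Cauchy–Schwarz and (15),

$$
\|\Delta_s\Delta_tg(s,t)\|_{\rho^{-1}}\le C\qquad(|s|,|t|\le R-1). \tag{18}
$$

### 4.3 Interpolation in the charge

Let $p=\lfloor(R-1)/3\rfloor$. Differentiate, at $s=0$, Newton's interpolation formula with nodes $0,1,\dots,p$ and its contour integral remainder. This gives $\ell=\ell'+\ell''$, where

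$$
\ell'f=\sum_{j=2}^p\frac{(-1)^j}{j}\Delta^jf(0),\qquad
\ell''f=\frac{(-1)^{p+1}p!}{2\pi i}\oint_{|s|=3p}\frac{f(s)\,ds}{s^2(s-1)\cdots(s-p)}.
$$

Moreover,

$$
\Delta^jf(0)=\frac{(j-1)!}{2\pi i}\oint_{|s|=3p}\frac{\Delta f(s)\,ds}{s(s-1)\cdots(s-j+1)}.
$$

Every node is at distance at least $2p$ from the contour. Hence, in any norm,

$$
|\ell'f|\le\frac1{2p}\max_{|s|=3p}|\Delta f(s)|,\qquad|\ell''f|\le2^{-p}\max_{|s|=3p}|f(s)|.
$$

Apply the splitting to $g-1$ in both variables. By (18), the term $\ell'_s\ell'_t$ has $\|\cdot\|_{\rho^{-1}}\le C/p^2\le C\delta$. By (17), each of the other three terms has $\|\cdot\|_W\le C2^{-p}/\delta$. So (14) gives

$$
\Gamma-E\preceq\Gamma G\Gamma\preceq\Gamma+E,\qquad E=C\delta\rho^{-1}+C2^{-p}\delta^{-1}W.
$$

For small $\delta$ we have $E\preceq\Gamma/2$, and inversion yields $\Gamma-E\preceq G^{-1}\preceq\Gamma+2E$. This proves the following.

**Proposition 2.** *There are universal $\delta_0,\kappa_0,C>0$ such that, if $W^{\circ2}\preceq\delta W$ and $\delta\le\delta_0$, then for every activity*

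$$
\pm(c+W)\preceq C\delta\,\rho^{-1}+\eta W,\qquad\eta=e^{-\kappa_0/\sqrt\delta}. \tag{19}
$$

## 5 General repulsive potentials

We now drop (12). We assume instead that $U(x,y)\ge0$ and that $\varepsilon$ is below a small universal constant.

Partition $X$ into finitely many Borel cells $\mathcal C$, so that $U(x,y)\ge\varepsilon/2$ when $x$ and $y$ are in the same cell. Define

$$
\Theta=\frac1\varepsilon\max_{\mathcal C}\sum_{\mathcal C'}\ \sup_{x\in\mathcal C,\,y\in\mathcal C'}U(x,y)\ \ge1.
$$

If $u(x)=O(|x|^{-\nu})$ with $\nu>d$, cubes of a fixed size give a bound on $\Theta$ independent of volume and temperature. The discretization of section 2.3 can be done within cells. It then preserves $z(\mathcal C)$ and does not increase $\Theta$.

Until section 5.4 we assume that, for some $L\ge1$,

$$
z(\mathcal C)\le e^L\ \text{ for all }\mathcal C,\qquad\eta L_1^2\le\varepsilon,\qquad L_1:=11\Theta L, \tag{20}
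$$

where $\eta$ is given by (19) with $\delta=4\varepsilon$.

### 5.1 A mixture of auxiliary fluids

Define pointwise

$$
W=2\varepsilon\big(1-\sqrt{1-U/\varepsilon}\big),\qquad Q=W-U=\frac{W^{\circ2}}{4\varepsilon}.
$$

The series for $W$ in powers of $U$ has positive coefficients, so $W$ and $Q$ are positive semidefinite. Also $W^{\circ2}=4\varepsilon(W-U)\preceq4\varepsilon W$, so Proposition 2 applies to $W$ with $\delta=4\varepsilon$. Pointwise, $0\le Q\le U$ and $Q_{xx}=\varepsilon$.

We remove the extra repulsion $Q$ by a Hubbard–Stratonovich transformation, in the spirit of [14]. Write $Q=q^Tq$, where $q$ has columns $q_x$. Let $\xi$ be a standard Gaussian vector independent of the $U$-fluid $n$, and put $\theta=\xi+qn$.

Given $\theta$, the configuration $n$ is a $W$-fluid with activities $z_xe^{q_x\cdot\theta-\varepsilon/2}$. Call its density $\rho_\theta$ and its covariance $G_\theta$. Then $\langle\rho_\theta\rangle=\rho$. The law of $\theta$ has a smooth density $e^{-\mathcal S}$, with $\nabla^2\mathcal S=I-qG_\theta q^T$.

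Set $G_1=(1-\eta)G_\theta$ and $\lambda=1-C\varepsilon\ge\frac12$. By (19), $G_1^{-1}-Q\succeq\lambda\rho_\theta^{-1}+U$. Therefore

$$
J:=(G_1^{-1}-Q)^{-1}\preceq(\lambda\rho_\theta^{-1}+U)^{-1}\preceq2\rho_\theta. \tag{21}
$$

For $H=I-qG_1q^T$, the Woodbury formula gives

$$
H^{-1}=I+qJq^T,\qquad J=G_1+G_1q^TH^{-1}qG_1. \tag{22}
$$

In particular $0\prec H\preceq I$, and

$$
\nabla^2\mathcal S=H-\frac\eta{1-\eta}(I-H)\succeq H-2\eta I. \tag{23}
$$

Convexity of $\mathcal S$ can fail where $\rho_\theta$ is very large. We show next that this has only a small effect, whatever the volume.

### 5.2 Control of large densities

Fix a cell and put

$$
Y(\xi)=\sum_{x\in\mathcal C}z_xe^{q_x\cdot\xi-\varepsilon/2},\qquad\bar\xi=\langle\xi\,|\,\theta\rangle=\theta-q\rho_\theta.
$$

Equations (3) and (8), applied to the $W$-fluid, give

$$
\rho_{\theta,x}\le z_x\exp\big(q_x\cdot\bar\xi-\varepsilon/2-(U\rho_\theta)_x+4\varepsilon\big).
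$$

On $\mathcal C$ we have $U\rho_\theta\ge\varepsilon\rho_\theta(\mathcal C)/2$. Summing over the cell,

$$
\rho_\theta(\mathcal C)\,e^{\varepsilon\rho_\theta(\mathcal C)/2}\le e^{4\varepsilon}Y(\bar\xi).
$$

Distinguish the cases $\rho_\theta(\mathcal C)<e^{4\varepsilon}$ and $\rho_\theta(\mathcal C)\ge e^{4\varepsilon}$, and use the convexity of $\log(1+Y)$. This yields

$$
\varepsilon\rho_\theta(\mathcal C)\le1+2\log(1+Y(\bar\xi))\le1+2\big\langle\log(1+Y(\xi))\,\big|\,\theta\big\rangle.
$$

Let $b(\theta)$ be bounded and Lipschitz. For fixed $n$, apply the entropy inequality and the Gaussian logarithmic Sobolev inequality $\mathrm{Ent}(b^2)\le2\mathbb E|\nabla b|^2$ [15]. They give

$$
\mathbb E_\xi[b^2\log(1+Y)]\le2\,\mathbb E_\xi|\nabla b|^2+\log(1+z(\mathcal C))\,\mathbb E_\xi b^2.
$$

Averaging over $n$, we obtain

$$
\varepsilon\langle\rho_\theta(\mathcal C)b^2\rangle\le5L\,\langle b^2+|\nabla b|^2\rangle. \tag{24}
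$$

With $b=1$ this says $\varepsilon\rho(\mathcal C)\le5L$. Since $0\le W\le2U$ pointwise, bounding a matrix by its row sums gives

$$
\alpha\le5\Theta L,\qquad U\preceq W\preceq L_1\rho^{-1}. \tag{25}
$$

Now let $a(\theta)$ be a smooth vector field of compact support, and put $b_{\mathcal C}=\max_{x\in\mathcal C}|q_x\cdot a|$. For any choice of one point in each cell, the corresponding submatrix of $Q$ has norm at most $\Theta\varepsilon$. Hence, almost everywhere,

$$
\sum_{\mathcal C}b_{\mathcal C}^2\le\Theta\varepsilon|a|^2,\qquad\sum_{\mathcal C}|\nabla b_{\mathcal C}|^2\le\Theta\varepsilon|\nabla a|^2,
$$

where $|\nabla a|$ is the Hilbert–Schmidt norm. By (21), (22) and (24),

$$
\langle a^TH^{-1}a\rangle\le\langle|a|^2\rangle+2\sum_{\mathcal C}\langle\rho_\theta(\mathcal C)b_{\mathcal C}^2\rangle\le L_1\langle|a|^2+|\nabla a|^2\rangle.
$$

Since $2|a|^2\le L_1a^THa+L_1^{-1}a^TH^{-1}a$, we conclude that

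$$
\langle|a|^2\rangle\le L_1\big\langle|\nabla a|^2+a^THa\big\rangle. \tag{26}
$$

### 5.3 Upper bound on the fluctuations

Let $\mathcal Df=-\operatorname{div}\nabla f+\nabla\mathcal S\cdot\nabla f$, with $f$ smooth and of compact support, and put $a=\nabla f$. Integration by parts, (23) and (26) give

$$
\langle(\mathcal Df)^2\rangle=\big\langle|\nabla a|^2+a^T(\nabla^2\mathcal S)a\big\rangle\ge(1-2\eta L_1)\langle a^THa\rangle.
$$

The functions $\mathcal Df$ are dense among square integrable functions of mean zero. Indeed, a square integrable $F$ orthogonal to all of them is smooth and satisfies $\mathcal DF=0$. Then $\langle|\nabla(\zeta F)|^2\rangle=\langle F^2|\nabla\zeta|^2\rangle$ for every cutoff $\zeta$, so $F$ is constant.

For any smooth square integrable $F$ we have $\langle F\mathcal Df\rangle=\langle\nabla F\cdot a\rangle$. Cauchy–Schwarz therefore gives

$$
\mathrm{Var}\,F\le(1-2\eta L_1)^{-1}\langle\nabla F^TH^{-1}\nabla F\rangle.
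$$

Take $F=\varphi\cdot\rho_\theta$. Then $\nabla F=qG_\theta\varphi$ and $\varphi^TG\varphi=\langle\varphi^TG_\theta\varphi\rangle+\mathrm{Var}\,F$. By (22) and (21),

$$
G\preceq(1+C\eta L_1)\langle J\rangle\preceq(1+C\eta L_1)(\lambda\rho^{-1}+U)^{-1}.
$$

The last step is Jensen's inequality. It applies because

$$
\varphi^T(\sigma^{-1}+U)^{-1}\varphi=\min_\psi\Big[\sum_x\sigma_x(\varphi-U\psi)_x^2+\psi^TU\psi\Big]
$$

is concave in $\sigma$. Inverting, and using (25) and (20),

$$
G^{-1}\succeq\Gamma-C\varepsilon\rho^{-1}. \tag{27}
$$

### 5.4 Lower bound on the fluctuations

Assume in addition that $z(\mathcal C)\le e^{L-1}$. Then (27) holds at the activities $ze^{-tU(x,\cdot)}$ with $|t|\le1$, so (8) holds for $s=\pm1$. Equation (3) for the $W$-fluid reads

$$
\rho_{\theta,x}=\langle z_xe^{q_x\cdot\xi-\varepsilon/2-\Phi_x}\,|\,\theta\rangle,\qquad\Phi=Un.
$$

By Jensen's inequality and the independence of $\xi$ and $n$,

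$$
\rho_x\langle1/\rho_{\theta,x}\rangle\le e^\varepsilon\langle e^{\chi_x}\rangle\langle e^{-\chi_x}\rangle\le e^{3\varepsilon}.
$$

Consider $\tau=G_\theta^{-1}(n-\rho_\theta)+q^T\xi$. Its first term has conditional mean zero given $\theta$, and its covariance with $n$ is the identity. Its covariance with $q^T\xi=q^T\theta-Qn$ is therefore $-Q$. Thus $\langle\tau n^T\rangle$ is the identity and $\langle\tau\tau^T\rangle=\langle G_\theta^{-1}\rangle-Q$. The Cramér–Rao bound of section 3.2, together with (19) and (25), gives

$$
G^{-1}\preceq(1+C\varepsilon)\rho^{-1}+U+\eta W\preceq\Gamma+C\varepsilon\rho^{-1}. \tag{28}
$$

It remains to express (20) in terms of the density of the original fluid, before discretization. By (3) and Jensen's inequality, $z\le e^\alpha\rho$. The definition of the cells gives $\rho(\mathcal C)\le2\alpha/\varepsilon$. Hence $z(\mathcal C)\le e^{L-2}$ with $L=2\alpha+\log(1/\varepsilon)+2$. If $\Theta(1+\alpha)\le e^{\kappa/\sqrt\varepsilon}$ with $\kappa=\kappa_0/5$, then $\eta L_1^2\le\varepsilon$ for small $\varepsilon$. Inequalities (27) and (28) now give the main result.

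**Theorem 3.** *There are universal $\varepsilon_0,\kappa,C>0$ with the following property. Let $U$ be nonnegative and positive semidefinite, with $\varepsilon\le\varepsilon_0$, and suppose $\Theta(1+\alpha)\le e^{\kappa/\sqrt\varepsilon}$. Then*

$$
-C\varepsilon\,\rho^{-1}\preceq c+U\preceq C\varepsilon\,\rho^{-1}. \tag{29}
$$

*The same holds, with its own $\rho$ and $c$, for every activity $ze^\psi$ with $\psi\le1$ continuous.*

## 6 The density and the pair distribution

We return to general $X$ and write $\bar\alpha=\min(1,\alpha)$.

### 6.1 Solution of the improved MF equation

Write $U(x,y)=\mathbf v_x\cdot\mathbf v_y$ in a Hilbert space, and let $T=\int\mathbf v_x\otimes\mathbf v_x\,\rho(dx)$. Then $0\preceq T\preceq\alpha$ and $U_\rho(x,y)=\mathbf v_x\cdot(1+T)^{-1}\mathbf v_y$. Consequently,

$$
|U_\rho|\le\varepsilon,\qquad(U-U_\rho)(x,x)\le\varepsilon\bar\alpha,\qquad(U_\rho\rho U_\rho)(x,x)\le\varepsilon\min(\tfrac14,\alpha). \tag{30}
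$$

Along the path $\sigma=\rho e^{t\psi}$, the derivative of $U_\sigma$ is $-U_\sigma\sigma\psi U_\sigma$. Cauchy–Schwarz and (30) give the pointwise bound

$$
|U_{\rho e^\psi}-U_\rho|\le\varepsilon\|\psi\|_\infty\min\big(\tfrac14,\alpha e^{\|\psi\|_\infty}\big). \tag{31}
$$

Now fix $y$, and put $\psi=-\log g_s(\cdot,y)$ and $\omega(t)=\int_0^1e^{-st}ds$. Equation (7) becomes $(1+U\rho\,\omega(\psi))\psi=U(\cdot,y)$. Its bounded solutions are therefore the fixed points of the iteration

$$
\psi_{j+1}=U_{\rho\,\omega(\psi_j)}(\cdot,y). \tag{32}
$$

Each step solves one linear equation. Since $|(\log\omega)'|\le1$, (31) shows that the step has Lipschitz constant $\varepsilon/4$ in the supremum norm. A fixed point satisfies $|\psi|\le\varepsilon$, so (31) also compares it with $U_\rho$.

**Proposition 4.** *For every positive semidefinite $U$ with $\varepsilon<4$ and every density, equation (7) has exactly one solution with bounded logarithm. The iteration (32) converges to it from any bounded starting point, with ratio at most $\varepsilon/4$. Moreover $|\log g_s+U_\rho|\le C\varepsilon^2\bar\alpha$.*

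### 6.2 Comparison with the exact fluid

Assume either the hypotheses of Theorem 3, or (12) with $\delta=\Lambda\varepsilon$. In the second case constants may depend on $\Lambda$. By (29) or (13), every activity used below satisfies $G\preceq2\Gamma^{-1}$ and $\pm(G-\Gamma^{-1})\preceq C\varepsilon\Gamma^{-1}$. With (6) and (30), this gives $|\mathrm{Cov}(\Phi_x,\Phi_y)|\le2\varepsilon$ and

$$
\mathrm{Cov}(\Phi_x,\Phi_y)=(U-U_\rho)(x,y)+O(\varepsilon^2\bar\alpha). \tag{33}
$$

Let $F(s,t)=\log\langle e^{-s\Phi_x-t\Phi_y}\rangle$ for $s,t\in[0,1]$. Its second derivatives are covariances in the fluid of activity $ze^{-sU(x,\cdot)-tU(y,\cdot)}$. Call the density of that fluid $\rho_{st}$.

By (3), $\log(d\rho_{st}/d\rho)(x')$ equals $-sU(x,x')-tU(y,x')$ plus an integral, over the unit square, of covariances of $\Phi_{x'}$ with $s\Phi_x+t\Phi_y$ in tilted fluids. Its modulus is thus at most $6\varepsilon$. By (31) and (33), throughout the square,

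$$
\partial_s\partial_tF=(U-U_\rho)(x,y)+O(\varepsilon^2\bar\alpha),\qquad\partial_s^2F=\varepsilon-U_\rho(x,x)+O(\varepsilon^2\bar\alpha).
$$

We integrate these relations using

$$
\log g=-U+F(1,1)-F(1,0)-F(0,1),\qquad\log(d\rho/dz)=F(1,0).
$$

Together with Proposition 4, this gives (34) and (35) below.

For a pointwise bound on $c$, let $A_x=e^{-\chi_x}/\langle e^{-\chi_x}\rangle$. These variables have covariance $e^U\circ g-1$, and their covariance with the density is $h\rho$. Project $A_x-1$ orthogonally onto the centred linear functions of the density. The projections have covariance $h\rho G^{-1}\rho h=h-c$. The residuals therefore have covariance

$$
\mathcal N=c+(e^U-1)\circ g.
$$

Since $\chi_x$ is linear in the density, $\mathcal N(x,x)\le\mathrm{Var}(A_x+\chi_x)$.

By (8), $1\le\langle e^{-\chi_x}\rangle\le e^\varepsilon$. By (8) with $|s|=2+\varepsilon^{-1/2}$, also $\langle\chi_x^4e^{2|\chi_x|}\rangle\le C\varepsilon^2$. Taylor's formula then gives $\mathrm{Var}(A_x+\chi_x)\le C\varepsilon^2$, and so $|\mathcal N|\le C\varepsilon^2$. As $g=1+O(\varepsilon)$, (36) follows.

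**Theorem 5.** *Assume the hypotheses of Theorem 3, or assume (12) with $\delta=\Lambda\varepsilon$ and no restriction on the density. Let $\rho$, $g$ and $c$ be exact, and let $g_s$ solve (7) for this $\rho$. Then, for all $x,y$,*

$$
\Big|\log\frac{g}{g_s}\Big|+\big|\log g+U_\rho\big|\le C\varepsilon^2\bar\alpha, \tag{34}
$$

$$
\Big|\log\frac{d\rho}{dz}(x)+(U\rho)(x)-\frac{\varepsilon-U_\rho(x,x)}2\Big|\le C\varepsilon^2\bar\alpha, \tag{35}
$$

$$
|c(x,y)+U(x,y)|\le C\varepsilon^2. \tag{36}
$$

*The constant is universal in the first case and depends only on $\Lambda$ in the second.*

Estimate (34) also justifies the exponential approximation $g\approx e^{-U_\rho}$, of the type proposed by Andersen and Chandler [16]. Estimate (35) shows that the exact density satisfies the MF equation (5) up to $O(\varepsilon\bar\alpha)$. Including the familiar reaction-field term gains one more power of $\varepsilon$.

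## 7 An explicit example: the Gaussian core fluid

Take $\beta u(x)=\varepsilon e^{-|x|^2}$ in a fixed dimension $d$, periodized on a large torus. Then $\Theta$ is bounded in terms of $d$, and the uniform fluid has $\alpha=\pi^{d/2}\varepsilon\rho$. Theorem 3 gives

$$
\Big|\frac1{S(k)}-1-\alpha e^{-k^2/4}\Big|\le C\varepsilon\qquad\text{for}\quad1+\alpha\le\Theta^{-1}e^{\kappa/\sqrt\varepsilon},
$$

for every wave vector, uniformly in the size of the torus.

*Comparison with the spectral threshold.* The threshold of [7–9] is $z<1/\sup_k(-\hat\phi(k))$. Here

$$
\hat\phi(k)=\sum_{j\ge1}\frac{(-1)^{j-1}\varepsilon^j}{j!}\Big(\frac\pi j\Big)^{d/2}e^{-k^2/4j}.
$$

At $e^{-k^2/8}=2^{-2-d/2}\varepsilon$, the first two terms add up to $-\pi^{d/2}2^{-4-d}\varepsilon^3$ and the rest are $O(\varepsilon^{11/3})$. The threshold is therefore $O(\varepsilon^{-3})$. By (25), such activities have $\alpha=O(\log(1/\varepsilon))$. Theorem 3 covers values of $\alpha$ larger than any power of $1/\varepsilon$.

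*Sharpness of the orders.* As $\rho\to0$ we have $c\to-\phi$, so the order $\varepsilon^2$ in (36) is attained. In the same limit the error $g-(1-U_\rho)$ of the RPA tends to $U-\phi$, which is about $\varepsilon^2/2$ at zero separation. The error of $g_s$, by (34), carries the extra factor $\bar\alpha$. This is a precise sense in which the test-particle route is better.

To first order in the density, $\log(g/g_s)=-(U-\phi)\rho\phi$. At zero separation this is of order $\varepsilon^2\alpha$, so the order in (34) is attained too.

*Need for a limit on the density.* Consider the limit of a narrow trap, in which $X$ is one point and $\Theta=1$. Take $z=N_0e^{\varepsilon(N_0-1/2)}$ with $N_0$ an integer. The weight of $N=N_0+j$ is proportional to $(N_0^N/N!)\,e^{-\varepsilon j^2/2}$.

As $N_0\to\infty$, dominated convergence shows that $G$ tends to the variance $\sigma^2$ of the weights $e^{-\varepsilon j^2/2}$ on $\mathbb Z$. Poisson summation gives, for small $\varepsilon$,

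$$
\sigma^{-2}-\varepsilon=(8\pi^2+o(1))\,e^{-2\pi^2/\varepsilon}>0.
$$

Hence $\rho\,|c+U|\to\infty$. So (29) cannot hold for all densities and all external potentials, and an exponentially small term in (19) is unavoidable.

## 8 Conclusions

The MF theory selected by maximum entropy is not confined to dilute gases. For soft positive definite potentials at weak coupling, we have bounded its errors in the density equation, the direct correlation function and the pair distribution. The bounds are uniform in the volume and the external potential. They hold at all densities under condition (12), and up to densities exponentially large in $\varepsilon^{-1/2}$ for general repulsive potentials of this type. For positive definite potentials with $\varepsilon<4$, the iteration (32) also removes the convergence difficulty reported in [1].

Three limitations remain. The results do not cover hard cores or the Lennard-Jones potential. The constants in Theorems 3 and 5 have not been optimized, so these theorems, unlike Theorem 1, give no numerical error bars at a specified temperature. Finally, the last example suggests that the exponent $\varepsilon^{-1/2}$ might be improved to $\varepsilon^{-1}$, which we have not proved.
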